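# Random walks of molecular motors near filaments of arbitrary shape and structure

Claude

*Autonomous unpublished manuscript*

## Abstract

A molecular motor is modeled by a lattice random walk that is symmetric in the fluid and has arbitrary bounded rates on a network of immobilized filaments. The filaments may be curved, branched or disordered, and may have ends. In three dimensions, the long-time solution of the master equation is obtained for all networks whose length within any distance $r$ is at most of order $r(\ln r)^\nu$ with $\nu<1$. At every site, the probability distribution equals the free propagator times a bounded stationary density, up to an error of order $t^{-2}(\ln t)^{1+\nu}$. For $\nu=0$ this error is optimal. Formulas follow for the bound fraction, the velocity and the displacement, which contain the known laws for a straight homogeneous filament.

The condition on the length is sharp up to the power of the logarithm. For any nonzero motor speed, there is a network with $\nu=13$ that localizes the motor.

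## I. Introduction

Cytoskeletal motors such as kinesin use chemical energy to step along polar filaments [1]. After a finite run they detach, diffuse through the fluid, and bind again. Transport over long times depends on the statistics of these encounters.

Ajdari studied this motion by scaling arguments [2], and Lipowsky, Klumpp and Nieuwenhuizen formulated it as a lattice random walk [3]. Nieuwenhuizen, Klumpp and Lipowsky solved the lattice model for one straight, infinite, homogeneous filament [4,5]. In three dimensions, they found that the bound fraction and the average displacement behave as

$$N_0(t)\approx\frac{3}{2\pi\epsilon t},\qquad \bar n(t)\approx\frac{3v_{\rm b}}{2\pi\epsilon}\ln t, \tag{1}$$

where $v_{\rm b}$ is the bound velocity and $\epsilon$ the unbinding parameter. Their solution uses a Fourier transform along the filament. Real filaments, however, bend, branch, end and carry defects.

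Regular arrays of filaments were later studied in Ref. [6]. Disordered tracks were shown to produce anomalous motion, but without rebinding [7]. In probability theory, walks perturbed at finitely many sites obey an invariance principle [8] and a local limit theorem [9]. A central limit theorem holds for perturbations that are translation invariant along a subspace of codimension at least two [10], and the scaling limit is known for periodic perturbations of a hyperplane [11]. These results do not cover an infinite irregular filament. There the stationary state is unknown, and the drive can pile motors up at infinitely many places.

In this article, we determine the long-time behavior for such filaments in three dimensions. Under conditions (a)–(c) of Sec. II, the probability to go from a state $z_0$ at position $x_0$ to a state $z$ at position $x$ satisfies

$$\boxed{\;\big|P_t(z_0,z)-\rho(z)\,g_t(x-x_0)\big|\le C\,t^{-2}(\ln t)^{1+\nu}\;} \tag{2}$$

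for all $z_0$, $z$ and $t\ge2$. Here $g_t$, of order $t^{-3/2}$, is the propagator in pure fluid. The function $\rho$ is the unique bounded stationary solution that tends to 1 far from the filaments. We assume no symmetry, detailed balance or weak drive.

The method replaces the Fourier transform by a balance of two estimates. In the time needed to diffuse a distance $\ell$, a motor spends less than any power of $\ell$ on the filaments. Their influence on the density averaged over this distance carries a factor of nearly $1/\ell$, because they conserve probability. For large $\ell$, the product is a small parameter at any strength of the drive.

Section II defines the model and proves Eq. (2). Section III derives the transport properties. Section IV constructs networks that trap the motor, and Sec. V summarizes the results. The appendix collects standard facts about the free walk.

## II. Random walks in three dimensions

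We work on the cubic lattice in continuous time. A nonempty set $\Lambda$ of sites, the network, contains the filaments and all other sites at which the rates are modified. A state is a pair $z=(x,\sigma)$. Every site has the state $\sigma=0$. A site of $\Lambda$ may have up to $R$ further states, representing protofilaments or chemical states.

Outside $\Lambda$, the motor jumps with rate $D$ to the state $\sigma=0$ of each of its six neighbors. On $\Lambda$, the rates $W(z,z')$ are arbitrary, subject to the following conditions with a constant $R\ge\max(D,1/D)$.

**(a)** All rates and all jump lengths are at most $R$.

**(b)** From any state at $x$, each state $(x',0)$ with $|x'-x|\le1$ can be reached by at most $R$ jumps whose rates are at least $1/R$.

**(c)** All connected components of $\Lambda$ are infinite. For some $0\le\nu<1$, every ball $B_r$ of radius $r\ge1$ satisfies

$$|\Lambda\cap B_r|\le R\,r\lambda(r),\qquad \lambda(r)\equiv[\ln(3+r)]^\nu . \tag{3}$$

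The paths in (b) may pass through the fluid, so stepping rates on a filament may vanish. A finite filament is covered by adding to $\Lambda$ a half-line with the rates of the fluid. The model of Ref. [5], with its jump probabilities read as rates, has $D=1/6$ and $\nu=0$.

We write $x,x',x''$ for the positions of $z,z',z''$, and $Z_t,X_t$ for the state and position of the motor. Averages over the walk are denoted by $\mathbb E$. The positive constants $C,c$ may change from line to line. In this section they depend only on $R$, $\nu$ and any displayed subscripts.

The master equation reads

$$\partial_tp_t(z)=\sum_{z'}\big[p_t(z')W(z',z)-p_t(z)W(z,z')\big]. \tag{4}$$

By (a), its right-hand side is a bounded operator on bounded functions. Bounded initial data therefore have a unique solution that is bounded on finite time intervals.

We need three geometric consequences of (c). Divide the lattice into cubes of side $\ell$. If a cube meets $\Lambda$, then it and its neighbors contain at least $\ell$ sites of $\Lambda$. With $d(x)\equiv1+{\rm dist}(x,\Lambda)$, it follows for $1\le\ell\le r$ that

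$$\begin{aligned}\#\{\text{cubes meeting }\Lambda\cap B_r\}&\le C(r/\ell)\lambda(r),\\ \#\{x\in B_r:d(x)\le\ell\}&\le Cr\ell^2\lambda(r).\end{aligned} \tag{5}$$

Summing over shells of width $\tau\ge1$ also gives

$$\sum_{x'\in\Lambda}e^{-c|x-x'|/\tau}\le C\tau\lambda(\tau)\,e^{-c\,d(x)/2\tau}. \tag{6}$$

Let $\bar p_t(x)=\sum_\sigma p_t(x,\sigma)$. Differentiating $\sum_{z'}p_{t-s}(z')g_s(x'-x)$ with respect to $s$ and integrating from $0$ to $T\le t$, we obtain

$$\bar p_t(x)=(g_T*\bar p_{t-T})(x)+\int_0^T\!ds\sum_{z'}p_{t-s}(z')K_s(z',x), \tag{7}$$

where

$$K_s(z',x)=\sum_{z''}W(z',z'')\big[g_s(x''-x)-g_s(x'-x)\big]-D\Delta g_s(x'-x) \tag{8}$$

and $\Delta$ is the lattice Laplacian. This kernel vanishes unless $x'\in\Lambda$, and it contains only differences of $g_s$. With $\tau=\sqrt{1+s}$, Eqs. (A1) and (6) give

$$\begin{aligned}|K_s(z',x)|&\le C\tau^{-4}e^{-c|x-x'|/\tau},\\ \int_0^\infty\!ds\sum_{z'}|K_s(z',x)|&\le C\kappa(x),\qquad \kappa(x)\equiv\frac{\lambda(d(x))}{d(x)}.\end{aligned} \tag{9}$$

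### A. Time spent on the network

We first show that, for any $0<\eta\le1/2$, any initial state and $t\ge1$,

$${\rm Prob}\big(X_s\notin\Lambda\text{ for all }1\le s\le t\big)\ge c_\eta t^{-\eta}. \tag{10}$$

Put $a(r)=r/\ln r$, with $r$ large. Start a free walk at a site with $d\ge a(r)$ and let it run for a time $r^2$. We call this stage successful if the walk avoids $\Lambda$ and ends at a site with $d\ge a(2r)$.

By Eqs. (5) and (A1), the condition on the end point fails with probability at most $C\lambda(r)/\ln^2r$.

To bound the probability of hitting $\Lambda$, we compare two occupation times of the free walk. By Eqs. (6) and (A1), its mean time in $\Lambda$ during $[0,2r^2]$ is at most

$$C\int_1^{2r}\frac{d\tau}{\tau}\,\lambda(\tau)\,e^{-c\,a(r)/\tau}\le C\lambda(r)\ln\ln r .$$

A ball of radius $\sqrt s$ around a site of $\Lambda$ contains at least $\sqrt s$ sites of $\Lambda$. By Eq. (A2), a free walk that has hit $\Lambda$ therefore spends a mean time at least $c\ln r$ there during the next $r^2$ time units. The hitting probability is thus at most

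$$C\lambda(r)\,\frac{\ln\ln r}{\ln r}.$$

This tends to zero because $\nu<1$.

Choose $r_*$ so large that every stage with $r\ge r_*$ fails with probability at most $\eta$. By Eq. (5), we may also assume that every ball of radius $r_*$ contains a site with $d\ge a(r_*)$. Conditions (a) and (b) imply that the motor is at such a site at time 1 with probability at least $c_\eta$.

Now perform stages with $r=r_*,2r_*,4r_*,\dots$ The motor is a free walk as long as they succeed. At most $2+\log_4t$ stages are needed, and $(1-\eta)^{\log_4t}\ge t^{-\eta}$. This proves Eq. (10).

Next we use a last-exit argument as in Ref. [12]. For fixed $s\in[0,1]$ and $j=0,\dots,\lfloor t\rfloor$, consider the event that the motor is in $\Lambda$ at time $s+j$ and outside $\Lambda$ throughout $[s+j+1,s+j+t]$. These events are disjoint. By Eq. (10), each has probability at least $c_\eta t^{-\eta}\,{\rm Prob}(X_{s+j}\in\Lambda)$. Summing over $j$ and integrating over $s$ yields

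$$\int_0^t ds\;{\rm Prob}(X_s\in\Lambda)\le C_\eta t^\eta . \tag{11}$$

This holds for every initial state. By time ordering and the Markov property, the $q$th moment of the time spent in $\Lambda$ is therefore at most $q!\,(C_\eta t^\eta)^q$.

The local velocity

$$v(z)=\sum_{z'}W(z,z')(x'-x) \tag{12}$$

is bounded and vanishes outside $\Lambda$. The displacement is the sum of $\int_0^tv(Z_s)\,ds$ and a martingale with bounded jumps and bounded jump rate. The Burkholder–Davis–Gundy inequality bounds the $q$th moment of the maximum of this martingale by $C_qt^{q/2}$. Hence, for every $q$ and $t\ge1$,

$${\rm Prob}\Big(\max_{s\le t}|X_s-X_0|\ge r\Big)\le C_q\,(\sqrt t/r)^q . \tag{13}$$

### B. Upper bound on the density

Let $p_t$ be a nonnegative solution of Eq. (4) with bounded initial data. Divide the lattice into cubes of side $\ell$, and let $M(t)$ be the supremum of the mass of $p_t$ in one cube.

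By Eq. (13), a motor that starts $j$ cubes away from a cube $Q$ reaches it within time $\ell^2$ with probability at most $C(1+j)^{-4}$. This bound is summable over all cubes. After its arrival, Eq. (11) with $\eta=1/4$ limits its time on the network. Consequently,

$$\int_{t'}^{t'+\ell^2}\!ds\sum_{x\in\Lambda\cap Q}\bar p_s(x)\le C\ell^{1/2}M(t'). \tag{14}$$

Equation (A2) implies $M(t)\le C\ell^3\sup_x(g_{\ell^2}*\bar p_t)(x)$. We therefore convolve Eq. (7) with $g_{\ell^2}$, which replaces $K_s$ by $K_{s+\ell^2}$.

Split the integral over $s$ at the multiples of $\ell^2$. In the interval starting at $i\ell^2$, the width of the kernel is of order $\tau_i=\ell\sqrt{1+i}$. Take the maximum of $\ell^3|K_{s+\ell^2}|$ over this interval and over one cube, and sum over the cubes that meet $\Lambda$. By Eqs. (5) and (9), the result is at most

$$C\ell^3\tau_i^{-4}\,\frac{\tau_i}{\ell}\,\lambda(\tau_i)=\frac{C\lambda(\tau_i)}{\ell\,(1+i)^{3/2}} .$$

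The sum over $i\ge0$ is at most $C\lambda(\ell)/\ell$. Together with Eq. (14), this gives

$$M(t)\le C\ell^3\sup_x(g_{T+\ell^2}*\bar p_{t-T})(x)+\frac{C\lambda(\ell)}{\ell^{1/2}}\sup_{t-T\le s\le t}M(s). \tag{15}$$

We fix $\ell$ so that the coefficient of the last supremum is at most $1/8$.

For a single motor, take $T=t/2$. The first term is then at most $C(1+t)^{-3/2}$. We multiply by $(1+t)^{3/2}$ and take the supremum over a finite time interval. Since $2^{3/2}/8<1$, the last term can be absorbed on the left.

For the uniform initial condition $p_0=1$, take $T=t$. The first term is then bounded, and the last can again be absorbed. The two cases yield

$$P_t(z_0,z)\le C(1+t)^{-3/2},\qquad \sum_{z_0}P_t(z_0,z)\le C. \tag{16}$$

### C. Stationary density

Start Eq. (4) with unit density in every state $(x,0)$ and zero density in all others. By Eq. (16), the solution is bounded uniformly in time. Its time averages converge pointwise, along a subsequence, to a stationary solution $\rho$ with $0\le\rho\le C$.

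We average Eq. (7), with $T=t$, over the same times. Equation (9) permits dominated convergence, and we find

$$\bar\rho(x)=1+\int_0^\infty\!ds\sum_{z'}\rho(z')K_s(z',x). \tag{17}$$

In particular $|\bar\rho(x)-1|\le C\kappa(x)$, so $\rho$ tends to 1 far from the network.

By Eq. (5), every site lies within a bounded distance of a fluid site with $\rho\ge1/2$. Stationarity implies $\rho(z')\ge c\rho(z)$ whenever $W(z,z')\ge1/R$. Condition (b) then gives $\rho(x,0)\ge c$ at all sites.

### D. Spatio-temporal density profile

From now on, the motor starts at $x_0=0$. Define

$$e_t(z)=P_t(z_0,z)-\rho(z)g_t(x),\qquad E(t)=\sup_z|e_t(z)|,$$

and the increasing function

$$\Theta(t)=[\ln(2+t)]^{1+\nu}+\int_0^tds\;{\rm Prob}(X_s\in\Lambda).$$

#### 1. Motors in the fluid

Subtracting $g_t(x)$ times Eq. (17) from Eq. (7) with $T=t$, we obtain

$$\begin{aligned}\bar e_t(x)={}&\int_0^{t/2}\!ds\sum_{z'}e_{t-s}(z')K_s(z',x)\\&+\int_0^{t/2}\!ds\sum_{z'}\rho(z')\big[g_{t-s}(x')-g_t(x)\big]K_s(z',x)\\&+\int_{t/2}^t\!ds\sum_{z'}P_{t-s}(z_0,z')K_s(z',x)\\&-g_t(x)\int_{t/2}^\infty\!ds\sum_{z'}\rho(z')K_s(z',x).\end{aligned} \tag{18}$$

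Let $t\ge2$. In the second line, the square bracket is at most $Ct^{-2}(|x-x'|+\sqrt s)$ in absolute value. By Eqs. (6) and (9), this line is bounded by

$$Ct^{-2}\int_0^t ds\,\frac{\lambda(s)}{1+s}\le Ct^{-2}\Theta(t).$$

In the third line $|K_s|\le Ct^{-2}$, which gives the same bound. The fourth line is at most $Ct^{-2}\lambda(t)$. Using Eq. (9) for the first line, we arrive at

$$|e_t(z)|\le C\kappa(x)\sup_{t/2\le s\le t}E(s)+Ct^{-2}\Theta(t). \tag{19}$$

We have derived this outside $\Lambda$, where $\bar e_t=e_t$. On $\Lambda$ it holds trivially, because $\kappa\ge1$ there.

#### 2. Motors on and near the filaments

Equation (19) is effective only where $\kappa$ is small. To reach the other sites, we let the distribution evolve for an additional fixed time $T\ge1$. For $t\ge4T$, stationarity of $\rho$ gives

$$e_t(z)=\sum_{z'}\Big\{e_{t-T}(z')+\rho(z')\big[g_{t-T}(x')-g_t(x)\big]\Big\}P_T(z',z). \tag{20}$$

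By Eqs. (A1) and (13), the term with the square bracket contributes at most $C_Tt^{-2}$. We insert Eq. (19) into the other term and use Eq. (16). This leads to

$$E(t)\le C\chi(T)\sup_{t/4\le s\le t}E(s)+C_Tt^{-2}\Theta(t),$$

where $\chi(T)=\sup_z\sum_{z'}\kappa(x')P_T(z',z)$.

To show that $\chi(T)\to0$, choose a distance $h$ and split the sum into three parts.

- Sites with $d(x')>h$ contribute at most $C\lambda(h)/h$, by the second bound in Eq. (16).
- Sites with $d(x')\le h$ and $|x'-x|\le T$ contribute at most $Ch^2\lambda(T)T^{-1/2}$, by Eq. (5) and the first bound in Eq. (16).
- Sites with $|x'-x|>T$ contribute at most $C/T$, by Eq. (13) with $q=8$.

Letting first $T$ and then $h$ tend to infinity proves the assertion.

We fix $T$ such that $C\chi(T)\le1/32$. The finite quantity $F(t)=\sup_{s\le t}s^2E(s)$ then obeys $F(t)\le F(t)/2+C\Theta(t)$. Therefore

$$E(t)\le Ct^{-2}\Theta(t). \tag{21}$$

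It remains to bound $\Theta$. Equations (11) and (21) first give $E(t)\le Ct^{-15/8}$. We sum $P_t=\rho g_t+e_t$ over the network sites with $|x|\le t^{5/8}$ and use Eq. (13) for the others. The result is ${\rm Prob}(X_t\in\Lambda)\le C\lambda(t)/t$. Hence $\Theta(t)\le C(\ln t)^{1+\nu}$ for $t\ge2$, and Eq. (21) becomes Eq. (2).

#### 3. Uniqueness and locality of the stationary density

Equations (2), (13) and (A1) imply

$$\sum_{z_0}|P_t(z_0,z)-\rho(z)g_t(x-x_0)|\to0 .$$

Any bounded stationary solution $\rho'$ thus satisfies $\rho'(z)=\rho(z)(g_t*\bar\rho')(x)+o(1)$. By Eq. (A1), the values of $g_t*\bar\rho'$ at two fixed sites differ by $O(t^{-1/2})$. It follows that $\rho'$ is a multiple of $\rho$.

Suppose next that two models agree within distance $r$ of $x$. Apply Eq. (2) to both, with $z_0=z$ and $t=r^{2-\eta}$. By Eq. (13), their return probabilities differ by less than any power of $1/r$. Their stationary densities therefore obey

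$$|\rho_1(z)-\rho_2(z)|\le C_\eta\,r^{-1+\eta}. \tag{22}$$

## III. Transport properties

### A. Survival fraction, average position and speed

Let $f$ be a bounded function of the state that vanishes outside $\Lambda$, and let $n$ be the first coordinate of $x$. We use Eq. (2) up to a distance that exceeds $\sqrt t$ by a small power of $t$, and Eq. (13) beyond it. For each integer $q\ge0$ and any $\eta>0$, this gives

$$\sum_zn^qf(z)P_t(z_0,z)=\sum_zn^qf(z)\rho(z)g_t(x)+O\big(t^{(q-3)/2+\eta}\big). \tag{23}$$

By Eq. (A3), $g_t$ may be replaced here by the Gaussian $G_t$. In particular, the bound fraction and the average velocity are

$$\begin{aligned}N_0(t)&=\sum_{z\ {\rm bound}}\rho(z)G_t(x)+O(t^{-3/2+\eta}),\\ \bar v(t)&=\sum_z\rho(z)v(z)G_t(x)+O(t^{-3/2+\eta}).\end{aligned} \tag{24}$$

We integrate the second formula with the help of

$$\int_0^tG_s(x)\,ds=\frac{{\rm erfc}(|x|/\sqrt{4Dt})}{4\pi D|x|}.$$

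By Eq. (3), replacing the error function by a sharp cutoff costs $O(\lambda(t))$. The average position is therefore

$$\bar x(t)=\frac1{4\pi D}\sum_{z:\;0<|x|\le\sqrt t}\frac{\rho(z)v(z)}{|x|}+O(\lambda(t)). \tag{25}$$

This has the form of the magnetostatic vector potential of the current $\rho v$, cut off at the diffusion length.

### B. Straight homogeneous filament

In the model of Ref. [5], a bound motor jumps to each adjacent fluid site with rate $\epsilon D$. Direct substitution shows that $\rho=1/\epsilon$ on the filament and $\rho=1$ elsewhere. With $D=1/6$, Eqs. (24) and (25) reproduce Eq. (1).

The approximate density profiles of Ref. [5] neglect longitudinal diffusion in the fluid. For fixed $\epsilon$ and large $t$, they are superseded by Eq. (2).

This example also shows that the error in Eq. (2) cannot be reduced for $\nu=0$. Take $x=(m,m,0)$ with $m=\lfloor\sqrt t\rfloor$, and let $\nabla_1$ be the lattice derivative along the filament. For $z'$ on the filament and $0\le s\le t$, Eq. (A1) gives

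$$K_{t-s}(z',x)=v_{\rm b}\nabla_1g_t(-x)+O\big(t^{-5/2}(1+|x'|)+st^{-3}\big).$$

We insert this into Eq. (7) and estimate the remainder by Eq. (23). The result is

$$P_t(z_0,x)-\rho(x)g_t(x)=\bar n(t)\,\nabla_1g_t(-x)+O(t^{-2}),$$

which is of exact order $t^{-2}\ln t$ for $v_{\rm b}\ne0$.

### C. Filaments with random rates

Let $\Lambda$ be a tube around the $n$ axis, with rates that are stationary and ergodic under shifts along it. This includes roadblocks, random stepping and binding rates, and bundles of short filaments with mixed polarity.

By uniqueness and Eq. (22), $\rho$ is a measurable, stationary function of the rates. For bounded stationary $f$, let $\langle f\rangle$ be the disorder average of $\sum\rho f$ over one cross section. Equation (23) and Birkhoff's ergodic theorem give

$$t\,\mathbb Ef(Z_t)\to\frac{\langle f\rangle}{4\pi D} \tag{26}$$

for almost every filament and every initial state. Let $\rho_{\rm b}$ be the value of $\langle f\rangle$ for the indicator of the bound states, and let $J=\langle v\rangle$. Then

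$$N_0(t)\approx\frac{\rho_{\rm b}}{4\pi Dt},\qquad \bar v(t)\approx\frac{J}{4\pi Dt},\qquad \bar x(t)\approx\frac{J}{4\pi D}\ln t . \tag{27}$$

Disorder of any strength compatible with (a) and (b) thus changes only the amplitudes in Eq. (1). Likewise, Eq. (23) with $q=1,2$ shows that the dispersion of the bound motors is asymptotic to $2Dt$ when $\rho_{\rm b}>0$.

#### 1. Distribution of the directed displacement

The moments $m_q(t,z)=\mathbb E_z\big(\int_0^tf(Z_s)\,ds\big)^q$ obey the recursion [13]

$$m_q(t,z)=q\int_0^tds\;\mathbb E_z\big[f(Z_s)\,m_{q-1}(t-s,Z_s)\big].$$

Our bound on $\Theta$ implies $|m_q|\le C_q\ln^q(2+t)$. We show by induction that, almost surely,

$$\frac{m_q(t,z)}{\ln^qt}\to c_q\equiv q!\left(\frac{\langle f\rangle}{4\pi D}\right)^q. \tag{28}$$

Assume this for $q-1$, and define on $\Lambda$

$$\Psi_T(z)=\sup_{t\ge T}\big|m_{q-1}(t,z)/\ln^{q-1}t-c_{q-1}\big|.$$

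These functions are stationary, uniformly bounded for $T\ge2$, and decrease to zero. Hence $\langle\Psi_T\rangle\to0$.

In the recursion, the times $s>t/2$ contribute $O(\ln^{q-1}t)$. For $s\le t/2$, we replace $m_{q-1}$ by $c_{q-1}\ln^{q-1}t$. By Eq. (26) applied to $\Psi_T$, the error is at most $[C_q\langle\Psi_T\rangle+o(1)]\ln^qt$. Equation (26) applied to $f$ now proves Eq. (28).

The numbers $c_q$ are the moments of an exponential law. Thus $\int_0^tv(Z_s)\,ds/\ln t$ converges in distribution to $J/4\pi D$ times an exponential variable of mean 1. For the homogeneous filament, the variance of the directed displacement is $9v_{\rm b}^2\ln^2t/4\pi^2\epsilon^2$ to leading order. This is the logarithmic enhancement of the dispersion found in Ref. [5].

#### 2. Average position of the bound motors

One law of Ref. [5] does not survive disorder: the average position $\bar n_{\rm b}$ of the bound motors need not grow as $\ln t$.

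Divide all rates out of site $n$ of the homogeneous filament by $\theta_n$. Take the $\theta_n$ to be independent, identically distributed, and bounded away from zero and infinity, with mean 1 and variance $w^2>0$. Then $\rho=\theta_n/\epsilon$ on the filament, and Eq. (23) gives

$$\bar n_{\rm b}(t)=\frac{\sum_nn\,\theta_n\,e^{-n^2/4Dt}}{\sum_n\theta_n\,e^{-n^2/4Dt}}+O(t^\eta). \tag{29}$$

By Lindeberg's central limit theorem, $\bar n_{\rm b}$ is asymptotically Gaussian over the ensemble of filaments, with mean zero and variance $w^2\sqrt{Dt/8\pi}$. Its typical size is $t^{1/4}$.

### D. Curved filaments and asters

Let the filament be a self-avoiding lattice path $x_i$, $i\in\mathbb Z$, satisfying (c) with $\nu=0$. A bound motor jumps to each of its six neighbors with rate $\epsilon D$, and in addition from $x_i$ to $x_{i+1}$ with rate $v_{\rm b}$. Again $\rho=1/\epsilon$ on the filament and $\rho=1$ elsewhere. Equation (24) becomes a line integral along the filament,

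$$\bar v(t)=\frac{v_{\rm b}}\epsilon\int G_t(x)\,dx+O(t^{-3/2+\eta}).$$

Suppose that $x_i/|x_i|\to u_\pm$ for $i\to\pm\infty$. On each half of the filament, integrate by parts and write $x=|x|u_\pm+o(|x|)$. Equation (3) implies $\int|x|\,|dG_t|\le C/t$, so the remainder is $o(1/t)$. The main term reduces to the integral of $G_t$ along a ray, which is $1/8\pi Dt$. Therefore

$$\bar v(t)\approx\frac{v_{\rm b}}{\epsilon}\,\frac{u_+-u_-}{8\pi Dt}. \tag{30}$$

The drift depends only on the two asymptotic directions, however much the filament winds in between.

Finally, consider an aster with finitely many arms in distinct lattice directions. Outside a bounded center, let arm $j$ coincide with half of a stationary ergodic tube, with constants $\rho_{{\rm b},j}$ and $J_j$ per unit length. By Eq. (22), $\rho$ approaches the density of that tube along the arm. Equation (24) then gives

$$N_0(t)\approx\frac{\sum_j\rho_{{\rm b},j}}{8\pi Dt},\qquad \bar v(t)\approx\frac{\sum_jJ_j}{8\pi Dt}. \tag{31}$$

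The center drops out, even if all arms carry motors towards it.

## IV. Networks that trap the motor

### A. A sparse network in three dimensions

For any finite $\nu$, a free walk spends a mean time of at most a power of $\ln t$ on the network. One might therefore expect Eq. (2) to hold for all $\nu$. We now show that it fails for $\nu=13$.

Fix any $v_{\rm b},\epsilon>0$. Each site of the network will carry an arrow pointing to one of its six neighbors. A bound motor jumps to every neighbor with rate $\epsilon D$, and in addition along the arrow with rate $v_{\rm b}$. The filaments follow the arrows and may merge or end. Conditions (a) and (b) hold for every choice of arrows. In this subsection, distances refer to the maximum norm.

#### 1. Geometry

For integers $b$ and $L_1$ to be chosen below, and $k\ge1$, set

$$L_{k+1}=L_k^2,\qquad s_k=2^{L_k},\qquad r_k=6bL_k^3s_k, \tag{32}$$

and put $s_0=1$, $r_0=L_1^2$. Given $b$, we take $L_1$ so large that $r_k\le4^{L_k}$ and $r_{k-1}^3\le s_k$ for all $k\ge1$.

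Let $\Gamma_k$ be the grid of sites with at least two coordinates divisible by $s_k$. Thus $\Gamma_0$ is the whole lattice, and $\Gamma_{k+1}\subset\Gamma_k$. Let $\Lambda_k$ be the set of starting points $y_k$ of sequences $y_j\in\Gamma_j$, $j\ge k$, with $|y_j-y_{j+1}|\le r_j$ and $y_j=0$ for large $j$. Then $\Lambda_k$ is the part of $\Gamma_k$ within distance $r_k$ of $\Lambda_{k+1}$. The network is $\Lambda=\Lambda_0$.

The part of $\Gamma_k$ in a cube of radius $r_k$ is connected. Hence each $\Lambda_k$ is connected to the origin, and it is infinite.

Let $n_k(r)$ be the largest number of sites of $\Lambda_k$ in a cube of radius $r$. We have

$$n_k(r)\le C(r_k/s_k)^2\,n_{k+1}(r).$$

For $r\le r_k$, this follows by counting the sites of $\Gamma_k$ and using $n_{k+1}(r)\ge r$. For $r>r_k$, the argument for Eq. (5) covers the relevant part of $\Lambda_{k+1}$ by $Cn_{k+1}(r)/r_k$ cubes of side $r_k$. Each accounts for at most $Cr_k^3/s_k^2$ sites of $\Lambda_k$.

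For $s_k<r\le s_{k+1}$ we have $n_{k+1}(r)\le Cr$. Since $\prod_{j=1}^kL_j\le L_k^2$ and $L_k\le\log_2r$, iteration gives, for $k\ge1$,

$$n_0(r)\le C^{k+2}r_0^2\,L_k^{12}\,r\le C'\,r(\ln r)^{13}. \tag{33}$$

The radii $r\le s_1$ affect only the constant. Thus Eq. (3) holds with $\nu=13$.

#### 2. Steering the motor

For the moment, allow the arrow at the motor's position to be chosen anew before each jump. A uniformly random arrow produces a step of the symmetric walk.

For each $k$ and each target $y\in\Lambda_{k+1}$, we construct a procedure $S_k(y)$. It starts within distance $r_k/2$ of $y$ for $k\ge1$, and next to $y$ for $k=0$. It has three properties:

- The motor stays within distance $r_k$ of $y$.
- It ends at $y$, except with probability at most $r_{k+1}^{-4}$.
- The mean number of jumps is at most $r_k^3$.

For $k=0$, all sites within distance $r_0$ of $y$ belong to $\Lambda$. Point the arrow so that it reduces the largest component of $x-y$ in absolute value. Stop at $y$ or at distance $r_0$.

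Outside a ball of fixed radius around $y$, the Euclidean distance $\|x-y\|$ then decreases on average by a fixed amount per jump. For small $\alpha>0$, each such jump also reduces the mean of $e^{\alpha\|x-y\|}$. An excursion from the ball therefore has bounded mean length, and it reaches distance $r_0$ with probability at most $Ce^{-\alpha r_0}$. From inside the ball, $y$ is reached in a bounded number of jumps with probability at least $c$.

The failure probability is thus at most $Ce^{-\alpha r_0}$, and the mean number of jumps is at most $C$. These constants do not depend on $L_1$, so all three properties hold for large $L_1$.

For $k\ge1$, we make up to $bL_k^3$ attempts, each with two parts.

First, use random arrows until the motor hits $\Gamma_k$ or has moved a distance $2s_k$. By the appendix, this takes at most $Cs_k^2$ jumps on average, and the grid is hit with probability at least $c/L_k$. Here $c$ and $C$ are absolute constants.

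Second, if the grid was hit, choose a path in $\Gamma_k$ to $y$. It goes to the nearest grid node, then monotonically in each coordinate to the node nearest to $y$, and then to $y$. Its length is at most $4r_k$, and the distance from $y$ rises by at most $s_k/2$ along it. Apply $S_{k-1}$ with the successive sites of this path as targets. Abandon the attempt at the first failure.

Since $r_{k-1}\le s_k/2$, one attempt increases the distance from $y$ by at most $3s_k$. By Eq. (32), the motor and all paths stay within distance $r_k$ of $y$. The targets therefore belong to $\Lambda_k$, as $S_{k-1}$ requires.

The second part fails with probability at most $4r_k\,r_k^{-4}\le1/2$. All attempts thus fail with probability at most

$$\Big(1-\frac{c}{2L_k}\Big)^{bL_k^3}\le e^{-cbL_{k+1}/2}\le r_{k+1}^{-4},$$

provided we choose $b\ge8\ln4/c$. The mean number of jumps is at most $bL_k^3(Cs_k^2+4r_kr_{k-1}^3)$, which is less than $r_k^3$ for large $L_1$. This completes the induction.

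The origin belongs to every $\Lambda_k$. From any site $x$, choose $k\ge1$ with $|x|\le r_k/2$, and apply $S_k(0),S_{k+1}(0),\dots$ until one succeeds. The mean number of jumps is at most

$$r_k^3+\sum_{j>k}r_j^{-4}\,r_j^3<\infty. \tag{34}$$

#### 3. Immobilized arrows

We now remove the steering by a standard argument from dynamic programming [14]. Let $H(x)$ be the infimum, over all steering rules, of the mean number of jumps from $x$ to the origin. It is finite by Eq. (34). Conditioning on the first jump gives, for $x\ne0$,

$$H(x)\ge1+\min_{\rm arrow}\sum_{x'}\pi_{\rm arrow}(x,x')H(x'),$$

where $\pi_{\rm arrow}$ denotes the jump probabilities. At fluid sites there is no choice.

At each network site, fix a minimizing arrow once and for all, with any arrow at the origin. The resulting Markov chain is irreducible. Away from the origin, $H\ge0$ decreases on average by at least 1 per jump. By Foster's criterion [15], the chain is positive recurrent. The same holds in continuous time, because the total jump rates are bounded above and below.

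Hence $P_t(z_0,z)$ converges to a strictly positive probability distribution. The motor is localized, and $N_0(t)$ tends to a positive constant.

### B. Asters in two dimensions

On the square lattice, finitely many straight filaments suffice for trapping. Accumulation in planar asters was studied in a continuum model in Ref. [16].

Place eight arms on the axes and diagonals. A bound motor jumps to its four neighbors with rate $\epsilon D$, and to the next arm site towards the origin with rate $v_{\rm b}$. In each sector between two arms, let $\phi\in[-\pi/8,\pi/8]$ be the polar angle measured from the bisector, and put $H=r^2\cos3\phi$. This function is continuous and at least $r^2\cos(3\pi/8)$.

All neighbors of a fluid site lie in its closed sector. At such a site, $H$ therefore changes at the mean rate $-5D\cos3\phi+O(r^{-2})$. On an arm, the mean rate is at most $(C\epsilon D-cv_{\rm b})r$. If $v_{\rm b}/\epsilon D$ is large enough, both rates lie below a negative constant outside a finite set, and Foster's criterion again gives localization.

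Thus the planar law $N_0\sim t^{-1/2}$ of Ref. [5] does not extend to all asters, in contrast to Eq. (31).

## V. Summary and conclusions

We have determined the long-time distribution of a motor near a network of filaments in three dimensions. For bounded, locally irreducible rates and a length of at most order $r(\ln r)^\nu$ in every ball, with $\nu<1$, it factorizes as in Eq. (2). The network enters the leading term only through its stationary density, which is bounded and depends weakly on distant parts of the network.

The bound fraction, velocity and displacement follow from Eqs. (24) and (25). The $1/t$ and $\ln t$ laws of the straight homogeneous filament extend to disordered filaments, curved filaments and asters. The average position of the bound motors is an exception, since disorder can change its size from $\ln t$ to $t^{1/4}$.

A network that exceeds a line in length by only a factor $(\ln r)^{13}$ can localize the motor, however slowly it walks. We have not determined what happens for $1\le\nu<13$. For general rates, the amplitudes still require the solution of the stationary master equation. Our factorization is also specific to three rather than two dimensions, where eight straight filaments can already trap the motor.

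## Appendix: Estimates for the free walk

The free propagator is

$$g_t(x)=\int_{[-\pi,\pi]^3}\frac{d^3k}{(2\pi)^3}\exp\Big[ik\cdot x-2Dt\sum_i(1-\cos k_i)\Big].$$

Put $\tau=\sqrt{1+t}$ and shift each contour by $i\,{\rm sgn}(x_i)/\tau$. The integrand is then bounded by $Ce^{-c|x|/\tau-ct|k|^2}$, and each lattice difference adds a factor of at most $C(|k|+1/\tau)$. For differences of order $j$, this gives

$$|\nabla^jg_t(x)|\le C_j\,\tau^{-3-j}e^{-c|x|/\tau}. \tag{A1}$$

Time derivatives follow from $\partial_tg_t=D\Delta g_t$. We also use the lower bound

$$g_t(x)\ge c\,\tau^{-3}\qquad\text{for }|x|\le\sqrt t, \tag{A2}$$

which follows from positivity of $g_t$ and the local central limit theorem [17],

$$g_t(x)=G_t(x)+O(t^{-5/2}),\qquad G_t(x)=\frac{e^{-|x|^2/4Dt}}{(4\pi Dt)^{3/2}}. \tag{A3}$$

The error in Eq. (A3) is uniform in $x$ for $t\ge1$.

Finally, consider the symmetric walk stopped at distance $2s$ from its start, in the maximum norm. Its mean number of jumps is at most $Cs^2$. Its Green function is at most $C/(1+|x-x'|)$ between any two sites, and at least $c/s$ from the start to any site within distance $s$ [17].

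A grid of spacing $s$ has a line passing within distance $s/2$ of the start. The mean number of visits to this line is therefore at least $c$ from the start, and at most $C\ln s$ from any site. The line is thus hit with probability at least $c/\ln s$.
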